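\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\SSS}{{\mathcal S}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\ind}{{\mathbf 1}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Reflected BSDEs in time-dependent convex regions:\\
a short proof by projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of
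Klimsiak, Rozkosz and S\l omi\'nski for backward stochastic
differential equations reflected in an adapted c\`adl\`ag family of
convex sets. The solution is built by alternating conditional
expectations and projections, and no earlier existence result for
backward equations is used. As a by-product, we show that the modified
penalization scheme of these authors converges in $L^2$, and not only
in probability.
\end{abstract}

\section{Introduction}\label{sec1}

This paper is concerned with multidimensional backward stochastic
differential equations (BSDEs) whose solutions are kept, by normal
reflection, in a convex set that moves randomly and may jump.

Reflected BSDEs (RBSDEs) on the line go back to \cite{EKPPQ} for one
barrier and to \cite{CK} for two. In higher dimensions, Gegout-Petit
and Pardoux \cite{GP} solved the problem in a fixed convex set by
penalization. Klimsiak, Rozkosz and S\l omi\'nski \cite{KRS} extended
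this to random c\`adl\`ag regions. Their method was carried over to
Wiener--Poisson noise and continuous regions in \cite{FOR}. For the
same noise, deterministic nonincreasing regions are treated in
\cite{NO} along the lines of \cite{GP}.

Our aim is a direct proof of the main theorem of \cite{KRS}, which we
now recall. Let $(\FF_t)$ be the augmented filtration of a
$d$-dimensional Wiener process $W$, and let $\DD=\{D_t;\,t\in[0,T]\}$
be an adapted family of closed convex subsets of $\R^m$. One looks for
a triple $(Y,Z,K)$ such that
\begin{equation}\label{eq1.1}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s+K_T-K_t,
\quad t\in[0,T],
\end{equation}
where $Y_t\in D_t$ and $K$ is a finite variation process acting along
inward normals. Suppose that the data are square integrable, $f$ is
Lipschitz, $\DD$ is c\`adl\`ag, and some semimartingale of class
$\HH^2$ stays inside $\DD$ at a positive random distance from the
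boundary. Then, by \cite[Theorem 3.6]{KRS}, there is exactly one square
integrable solution. We prove this in full as Theorem \ref{thm3.3}. In
particular, the sets may be unbounded, and no moment condition is
imposed on the distance just mentioned.

The proof in \cite{KRS} starts from the theorem of \cite{GP} and passes
to the limit three more times: from deterministic polyhedra to a random
set on a random interval, from piecewise constant to c\`adl\`ag
regions, and from bounded to unbounded regions. Each passage compares
solutions living in different regions.

We do not approximate the region at all. A translation and the usual
contraction argument reduce the problem to $f=0$. We then choose
finitely many stopping times $\tau_i$ between which $\DD$ moves little,
let $Y$ be a martingale between them, and put
$Y_{\tau_i-}=\Pi_{D_{\tau_i-}}(Y_{\tau_i})$, where $\Pi$ is the
projection. This explicit process has all the properties of a solution
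except that it may leave $\DD$, and Jensen's inequality shows that it
stays close to $\DD$. Moreover, all such processes are dominated by one
square integrable random variable. Thanks to this bound a single
passage to the limit suffices, whether or not the sets are bounded. The
stochastic tools are It\^o's formula, the standard martingale
inequalities and the martingale representation theorem.

Several ingredients are borrowed. Successive projection onto a moving
convex set is Moreau's catching-up algorithm \cite{Mo}. BSDEs reflected
at finitely many deterministic times are used in numerical analysis to
approximate solutions already known to exist (see \cite{BC,CEK,MZ}).
Bounding the variation of $K$ by means of an interior ball is classical
(see \cite{MM,Ta}). The use of an interior semimartingale for this
purpose, and of partitions that follow the jumps of $\DD$, comes from
\cite{KRS}. As in \cite{GP,KRS}, two approximations are compared
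through the product of a distance and a variation. Our contribution is
the arrangement of these ideas around the Jensen estimate and the
common bound, which makes the intermediate reflected equations
unnecessary.

The proof occupies Sections \ref{sec2} and \ref{sec3}. Section
\ref{sec4} is a supplement, in which the same argument gives a stronger
form of the penalization theorem \cite[Theorem 4.9]{KRS}.

\section{Notation and preliminary estimates}\label{sec2}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the scalar
product and norm of $\R^m$, $\|\cdot\|$ for the Euclidean norm of
$\R^{m\times d}$, $B(x,r)$ for a closed ball and $\rho$ for the
Hausdorff metric. For a process $X$ we put $X^*=\sup_{t\le T}|X_t|$.
The Banach space $\SSS^2$ consists of adapted c\`adl\`ag processes with
$X^*\in L^2$, and $\PP^2$ of progressively measurable processes (vector
or matrix valued) that are square integrable for $dt\otimes P$. We put
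$\EE=\SSS^2\times\PP^2\times\SSS^2$.

Finite variation processes are adapted, c\`adl\`ag and start from $0$.
The variation of $K$ on $[0,t]$ is denoted by $|K|_t$, and $\int_a^b$
means $\int_{(a,b]}$. An inequality such as
$\langle U_{s-},dK_s\rangle\le0$ is an a.s.\ inequality between
measures on $(0,T]$. Martingales are taken in their continuous
versions. If $U\in\SSS^2$ and $Z\in\PP^2$, then
$\int_0^\cdot\langle U_s,Z_s\,dW_s\rangle$ is a martingale by the
Burkholder--Davis--Gundy inequality; we use this without further
mention. In the Wiener filtration, the semimartingales of class $\HH^2$
are the processes
\begin{equation}\label{eqA}
A_t=A_0+\int_0^tH_s\,dW_s+V_t
\end{equation}
with $A_0\in\R^m$, $H\in\PP^2$ and $V$ of finite variation,
$|V|_T\in L^2$. They belong to $\SSS^2$.

The terminal value $\xi$ is $\FF_T$-measurable, and
$f:[0,T]\times\Omega\times\R^m\times\R^{m\times d}\to\R^m$ is
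progressively measurable for fixed $(y,z)$. The sets $D_t$ are closed
and convex, and they are adapted in the sense that
\[
\delta_t(x)=\dist(x,D_t)
\]
is $\FF_t$-measurable for every $x$. The hypotheses of \cite{KRS} are
as follows.
\begin{enumerate}
\item[(H1)] $\xi\in L^2$ and $\xi\in D_T$.
\item[(H2)] $f(\cdot,0,0)\in\PP^2$.
\item[(H3)] $|f(t,y,z)-f(t,y',z')|\le\mu|y-y'|+\lambda\|z-z'\|$ for
some constants $\mu,\lambda\ge0$ and all $t,y,y',z,z'$.
\item[(H4)] The maps $t\mapsto D_t\cap B(0,N)$, $N\in\N$, are
c\`adl\`ag for $\rho$, and some $A\in\HH^2$ satisfies
$A_t\in\operatorname{Int}D_t$ for all $t$ and
$\inf_{t\le T}\dist(A_t,\partial D_t)>0$.
\end{enumerate}
The convention $D_T=D_{T-}$ of \cite{KRS} will not be needed. We use
(H4) only through the following consequence, which is plainly stable
under translations.
\begin{enumerate}
\item[(H4$'$)] For every $x$ the process $\delta_\cdot(x)$ is
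c\`adl\`ag, and there are $A\in\HH^2$ and a random variable $r>0$ such
that $B(A_t,r)\subset D_t$ for all $t$.
\end{enumerate}
On the nonempty closed convex subsets of $\R^m$ we use the metric
\[
\kappa(G,G')=\sup_{x\in\Q^m}\frac{|\dist(x,G)-\dist(x,G')|}{1+|x|^2}.
\]
It is chosen so that
\begin{equation}\label{eqkappa}
\dist(y,G')\le(1+|y|^2)\,\kappa(G,G'),\quad y\in G.
\end{equation}

\begin{lemma}\label{lem2.1}
{\rm(H4)} implies {\rm(H4$'$)}, and {\rm(H4$'$)} implies that
$t\mapsto D_t$ is c\`adl\`ag for $\kappa$.
\end{lemma}
\begin{proof}
Assume (H4). Since $A_t\in D_t$, we have
$|\Pi_{D_t}(x)|\le2|x|+A^*$, so
\begin{equation}\label{eqtrunc}
\delta_t(x)=\dist(x,D_t\cap B(0,N))\quad\mbox{if }N\ge2|x|+A^*.
\end{equation}
As $|\dist(x,G)-\dist(x,G')|\le\rho(G,G')$, the process
$\delta_\cdot(x)$ is c\`adl\`ag. Take
$r=1\wedge\inf_t\dist(A_t,\partial D_t)$. This is a random variable,
because for $c\in(0,1]$ we have $r\ge c$ if and only if
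$\delta_t(A_t+x)=0$ for all $x\in\Q^m$ with $|x|<c$ and all $t$ that
are rational or equal to $T$.

Assume (H4$'$). The functions $\delta_t$ are convex and $1$-Lipschitz,
and $0\le\delta_t(x)\le|x|+A^*$. For such functions pointwise
convergence becomes uniform after division by $1+|x|^2$. So we only
have to check that $\delta_{t-}$ is the distance to the closed convex
set $D_{t-}=\{\delta_{t-}=0\}$. A cluster point $p$ of $\Pi_{D_s}(x)$
as $s\uparrow t$ lies in $D_{t-}$ and satisfies
$|x-p|=\delta_{t-}(x)$. Thus $\dist(x,D_{t-})\le\delta_{t-}(x)$, and
the Lipschitz property gives the reverse inequality.
\end{proof}

\begin{remark}\label{rem2.2}
(a) If $x$ is a c\`adl\`ag path, then $t\mapsto\delta_t(x_t)$ is
c\`adl\`ag with left limits $\delta_{t-}(x_{t-})$. In particular, if
$x_t\in D_t$ for all $t$, then $x_{t-}\in D_{t-}$. Hence
$B(A_{t-},r)\subset D_{t-}$.

(b) The projection onto a closed convex set $G$ is $1$-Lipschitz, and
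\begin{equation}\label{eqproj}
\langle y-x,\Pi_G(y)-y\rangle
\le\langle\Pi_G(y)-x,\Pi_G(y)-y\rangle\le0,\quad x\in G,\ y\in\R^m.
\end{equation}
The formula $\Pi_G(y)=y-\frac12\nabla_y\dist^2(y,G)$ shows that the
projections onto random sets used below are measurable.

(c) For an integrable random vector $\eta$ we have Jensen's inequality
\begin{equation}\label{eqJ}
\delta_t(E(\eta|\FF_t))\le E(\delta_t(\eta)|\FF_t).
\end{equation}
Indeed, put $y=E(\eta|\FF_t)$ and $u=(y-\Pi_{D_t}(y))/\delta_t(y)$,
with $u=0$ if $y\in D_t$, and condition the convexity inequality
$\delta_t(\eta)\ge\delta_t(y)+\langle u,\eta-y\rangle$ on $\FF_t$.
\end{remark}

The first of the next two notions is that of \cite{KRS}, in the
integrability class considered there. The second concerns $f=0$ and
drops the constraint $Y_t\in D_t$.

\begin{definition}
Let $(Y,Z,K)\in\EE$, with $K$ of finite variation.
\begin{enumerate}
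\item[(a)] The triple is a \emph{solution} of the RBSDE if
\eqref{eq1.1} holds, $Y_t\in D_t$ for all $t$, and
\begin{equation}\label{eqmin}
\int_0^T\langle Y_{s-}-X_{s-},dK_s\rangle\le0
\end{equation}
whenever $X$ is adapted, c\`adl\`ag and $X_t\in D_t$ for all $t$.
\item[(b)] The triple is an \emph{outer solution} if \eqref{eq1.1}
holds with $f=0$ and, writing $dK_s=\nn_s\,d|K|_s$ with $|\nn_s|=1$, we
have a.s., for $d|K|$-almost every $s$,
\begin{equation}\label{eqN}
\langle Y_{s-}-x,\nn_s\rangle\le0\quad\mbox{for all }x\in D_{s-}.
\end{equation}
\end{enumerate}
\end{definition}

Taking $x=A_{s-}-r\nn_s$ and $x=\Pi_{D_{s-}}(y)$ in \eqref{eqN} gives,
respectively,
\begin{align}
\langle Y_{s-}-A_{s-},\nn_s\rangle&\le-r,\label{eqN1}\\
\langle Y_{s-}-y,\nn_s\rangle&\le\delta_{s-}(y),\quad y\in\R^m.
\label{eqN2}
\end{align}

We begin the estimates with a familiar smoothing of the norm (compare
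\cite{BDHPS}).

\begin{lemma}\label{lem2.3}
Let $U\in\SSS^2$ satisfy $dU_s=Z_s\,dW_s-dK_s-dV_s$, where $Z\in\PP^2$,
the processes $K,V$ have finite variation and $|V|_T\in L^2$. If
$\langle U_{s-},dK_s\rangle\le0$, then
\[
|U_t|\le E\big(|U_T|+|V|_T\,\big|\,\FF_t\big),\quad t\in[0,T].
\]
\end{lemma}
\begin{proof}
The function $\phi(x)=(\varepsilon^2+|x|^2)^{1/2}$ is smooth and
convex, so the second order and jump terms in It\^o's formula for
$\phi(U)$ are nonnegative. Since $\nabla\phi(x)=x/\phi(x)$ is a
positive multiple of $x$ of norm at most $1$, we get
\[
\phi(U_t)\le\phi(U_T)+|V|_T
-\int_t^T\langle\nabla\phi(U_s),Z_s\,dW_s\rangle.
\]
Condition on $\FF_t$ and let $\varepsilon\downarrow0$.
\end{proof}

With $H,V$ as in \eqref{eqA}, put
\[
\Gamma=A^*+\sup_{t\le T}E\big(|\xi-A_T|+|V|_T\,\big|\,\FF_t\big).
\]
By Doob's inequality, $\Gamma\in L^2$.

\begin{proposition}\label{prop2.4}
Assume {\rm(H1)} and {\rm(H4$'$)}. Every outer solution satisfies
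\begin{equation}\label{eqdom}
Y^*\le A^*+(Y-A)^*\le\Gamma
\end{equation}
and, for every stopping time $\sigma\le T$,
\begin{equation}\label{eqen}
E\Big(\int_\sigma^T\|Z_s-H_s\|^2\,ds+2r(|K|_T-|K|_\sigma)\Big)
\le3E\big(\Gamma^2\ind_{\{\sigma<T\}}\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $U=Y-A$. Then $dU_s=(Z_s-H_s)\,dW_s-dK_s-dV_s$, and
$\langle U_{s-},dK_s\rangle\le-r\,d|K|_s$ by \eqref{eqN1}. Hence Lemma
\ref{lem2.3} gives \eqref{eqdom}. By It\^o's formula for $|U|^2$, the
variable under the expectation on the left of \eqref{eqen} is at most
\[
\Big(|U_T|^2-|U_\sigma|^2+2\int_\sigma^T\langle U_{s-},dV_s\rangle\Big)
-2\int_\sigma^T\langle U_s,(Z_s-H_s)\,dW_s\rangle.
\]
The bracket is at most $3\Gamma^2\ind_{\{\sigma<T\}}$, because
$U^*\le\Gamma$ and $|V|_T\le\Gamma$. The last term has mean zero.
\end{proof}

The generator will be handled by the standard weighted estimate (see,
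e.g., \cite{EKPPQ}). Put $\beta=2+4(\mu^2+\lambda^2)$ and give $\PP^2$
the equivalent norm
$\|g\|_\beta=(E\int_0^Te^{\beta s}|g_s|^2\,ds)^{1/2}$.

\begin{lemma}\label{lem2.5}
Assume {\rm(H3)}. Let $(Y,Z,K),(Y',Z',K')\in\EE$, with $K,K'$ of finite
variation, satisfy \eqref{eq1.1} with $f$ replaced by processes
$g,g'\in\PP^2$, respectively. Denote differences by a bar. If
$\langle\bar Y_{s-},d\bar K_s\rangle\le0$, then
\[
\|\bar Y\|_\beta^2+\|\bar Z\|_\beta^2\le\frac2\beta\|\bar g\|_\beta^2,
\qquad
\|f(\cdot,Y,Z)-f(\cdot,Y',Z')\|_\beta^2\le\frac12\|\bar g\|_\beta^2.
\]
\end{lemma}
\begin{proof}
It\^o's formula for $e^{\beta t}|\bar Y_t|^2$ gives
\[
\beta\|\bar Y\|_\beta^2+\|\bar Z\|_\beta^2
\le2E\int_0^Te^{\beta s}\langle\bar Y_s,\bar g_s\rangle\,ds
\le\frac\beta2\|\bar Y\|_\beta^2+\frac2\beta\|\bar g\|_\beta^2.
\]
As $\beta\ge2$, the first inequality follows. It implies the second,
since by (H3) the left-hand side of the latter is at most
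$(\mu^2+\lambda^2)(\|\bar Y\|_\beta^2+\|\bar Z\|_\beta^2)$.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec3}

We first construct outer solutions that almost satisfy the constraint,
and then show that they converge.

\begin{proposition}\label{prop3.1}
Assume {\rm(H1)} and {\rm(H4$'$)}. There are outer solutions
$(Y^n,Z^n,K^n)$ such that
\begin{equation}\label{eqclose}
e_n:=\sup_{t\le T}\delta_t(Y^n_t)\to0\quad\mbox{in probability}.
\end{equation}
\end{proposition}
\begin{proof}
Fix $n$, which we omit from the notation. Put $\tau_0=0$ and
\[
\tau_i=\inf\{t>\tau_{i-1};\,\kappa(D_t,D_{\tau_{i-1}})>1/n\}\wedge T.
\]
By Lemma \ref{lem2.1} these stopping times increase strictly until they
reach $T$, which they do after finitely many steps. Choose $k$ such
that $\Lambda=\{\tau_k<T\}$ has probability at most $1/n$, and redefine
$\tau_{k+1}=T$. Starting from $\zeta_{k+1}=\xi$, set
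\[
\eta_i=\Pi_{D_{\tau_i-}}(\zeta_i),\qquad
\zeta_{i-1}=E(\eta_i|\FF_{\tau_{i-1}}),\qquad i=k+1,\dots,1.
\]
The variables $\zeta_i,\eta_i$ are $\FF_{\tau_i}$-measurable. They are
in $L^2$, since $|\eta_i-A_{\tau_i-}|\le|\zeta_i-A_{\tau_i-}|$. By
martingale representation there is $Z\in\PP^2$ with
$\eta_i=\zeta_{i-1}+\int_{\tau_{i-1}}^{\tau_i}Z_s\,dW_s$ for all $i$.
Define
\[
K_t=\sum_{i=1}^{k+1}(\eta_i-\zeta_i)\ind_{\{\tau_i\le t\}},\qquad
Y_t=\zeta_0+\int_0^tZ_s\,dW_s-K_t.
\]
Telescoping shows that $Y_T=\xi$ and
\begin{equation}\label{eqmart}
Y_t=E(\eta_i|\FF_t)\quad\mbox{on }\{\tau_{i-1}\le t<\tau_i\}.
\end{equation}
Moreover, $Y_{\tau_i-}=\eta_i=\Pi_{D_{\tau_i-}}(Y_{\tau_i})$. (This is
also true on $\{\tau_i=T\}$, where $\eta_i=\Pi_{D_{T-}}(\xi)$ because
projections are idempotent.) Thus $K$ moves only by the jumps
$\Pi_{D_{\tau_i-}}(Y_{\tau_i})-Y_{\tau_i}$, and \eqref{eqproj} gives
\eqref{eqN}. So $(Y,Z,K)$ is an outer solution, and
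$|\eta_i|\le\Gamma$ by \eqref{eqdom}.

Let $\tau_{i-1}\le t<\tau_i$. We always have
$\delta_t(\eta_i)\le|\eta_i-A_t|\le2\Gamma$. Outside $\Lambda$ we also
have $\kappa(D_{\tau_i-},D_t)\le2/n$. Since $\eta_i\in D_{\tau_i-}$, it
follows from \eqref{eqkappa} that
\[
\delta_t(\eta_i)\le\theta_n:=\frac2n(1+\Gamma^2)+2\Gamma\ind_\Lambda.
\]
By \eqref{eqmart} and \eqref{eqJ},
$\delta_t(Y_t)\le E(\theta_n|\FF_t)$ for $t<T$, while
$\delta_T(Y_T)=0$ by (H1). Both sides are right-continuous, so Doob's
inequality yields $P(e_n>a)\le a^{-1}E\theta_n$ for $a>0$. Finally,
$E\theta_n\to0$ because $\Gamma\in L^2$ does not depend on $n$.
\end{proof}

\begin{proposition}\label{prop3.2}
Assume {\rm(H1)} and {\rm(H4$'$)}. Any sequence of outer solutions
satisfying \eqref{eqclose} converges in $\EE$ to a solution $(Y,Z,K)$
of the RBSDE with $f=0$, and
\begin{equation}\label{eqjump}
Y_{t-}=\Pi_{D_{t-}}(Y_t),\quad t\in(0,T].
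\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1. Convergence.} Let $(\bar Y,\bar Z,\bar K)$ be the
difference of the $n$th and $l$th triples. All limits in this step are
taken as $n,l\to\infty$. By \eqref{eqN2} and Remark \ref{rem2.2}(a),
\[
\langle\bar Y_{s-},d\bar K_s\rangle
=\langle Y^n_{s-}-Y^l_{s-},dK^n_s\rangle
+\langle Y^l_{s-}-Y^n_{s-},dK^l_s\rangle
\le e_l\,d|K^n|_s+e_n\,d|K^l|_s.
\]
Let $R$ be the positive variation of the adapted process
$2\int_0^\cdot\langle\bar Y_{s-},d\bar K_s\rangle$. By \eqref{eqen},
$\sup_nE(r|K^n|_T)<\infty$, so the variables $|K^n|_T$ are bounded in
probability. Therefore
\[
R_T\le2e_l|K^n|_T+2e_n|K^l|_T\to0\quad\mbox{in probability}.
\]
To be able to take expectations we stop $R$. Put
\[
\sigma=\inf\{t;\,R_t>1\}\wedge T,\qquad
\Theta=|\bar Y_\sigma|^2+R_\sigma.
\]
Since $\bar Y^*\le2\Gamma$ and $\Delta\bar K=-\Delta\bar Y$, the jumps
of $R$ are at most $16\Gamma^2$. Hence $\Theta\le1+20\Gamma^2$. On
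$\{R_T\le1\}$ we have $\sigma=T$ and $\Theta=R_T$. Consequently
$P(\sigma<T)\to0$ and, by dominated convergence, $E\Theta\to0$.

By It\^o's formula,
\begin{equation}\label{eqito}
|\bar Y_{t\wedge\sigma}|^2+\int_{t\wedge\sigma}^\sigma\|\bar Z_s\|^2\,ds
\le\Theta-2\int_{t\wedge\sigma}^\sigma
\langle\bar Y_s,\bar Z_s\,dW_s\rangle.
\end{equation}
Thus $|\bar Y_{t\wedge\sigma}|^2\le E(\Theta|\FF_t)$, and Doob's
inequality gives
\[
P(\bar Y^*>a)\le P(\sigma<T)+a^{-2}E\Theta\to0,\quad a>0.
\]
As $\bar Y^*\le2\Gamma$, we get $\bar Y\to0$ in $\SSS^2$. Next,
\eqref{eqito} with $t=0$ and \eqref{eqen} give
\[
E\int_0^T\|\bar Z_s\|^2\,ds
\le E\Theta+12E\big(\Gamma^2\ind_{\{\sigma<T\}}\big)\to0.
\]
Hence also $\bar K=\bar Y_0-\bar Y+\int_0^\cdot\bar Z_s\,dW_s\to0$ in
$\SSS^2$. So the sequence has a limit $(Y,Z,K)$ in $\EE$, and this
limit satisfies \eqref{eq1.1} with $f=0$.

\emph{Step 2. The limit is a solution.} Pass to a subsequence along
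which $(Y^n-Y)^*$, $(K^n-K)^*$ and $e_n$ tend to $0$ a.s. Then
$Y_t\in D_t$ for all $t$. At a jump time $t$ of $K^n$, \eqref{eqN2}
with $y=Y^n_t$ reads $|Y^n_{t-}-Y^n_t|\le\delta_{t-}(Y^n_t)$, and at
other times this inequality is trivial. It passes to the limit and,
since $Y_{t-}\in D_{t-}$, gives \eqref{eqjump}.

By Fatou's lemma, $E(r\liminf_n|K^n|_T)<\infty$. Fix $\omega$ outside a
null set, and take a further subsequence, depending on $\omega$, along
which $|K^n|_T\le c<\infty$. Then $|K|_T\le c$. For every c\`adl\`ag
path $h$,
\[
\int_0^T\langle h_{s-},dK^n_s\rangle\to
\int_0^T\langle h_{s-},dK_s\rangle.
\]
Indeed, this is clear for step functions, and it extends to their
uniform limits because the variations are bounded by $c$. Let $X$ be as
in \eqref{eqmin}, and take $h=Y-X$. Since
$|\int_0^T\langle Y^n_{s-}-Y_{s-},dK^n_s\rangle|\le c(Y^n-Y)^*$ and
$X_{s-}\in D_{s-}$, we conclude from \eqref{eqN} that
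\[
\int_0^T\langle Y_{s-}-X_{s-},dK_s\rangle
=\lim_n\int_0^T\langle Y^n_{s-}-X_{s-},dK^n_s\rangle\le0.\qedhere
\]
\end{proof}

The main theorem now follows.

\begin{theorem}\label{thm3.3}
Assume {\rm(H1)--(H3)} and {\rm(H4)}, or merely {\rm(H1)--(H3)} and
{\rm(H4$'$)}. Then the RBSDE \eqref{eq1.1} has exactly one solution
with $Y,K\in\SSS^2$ and $Z\in\PP^2$. It satisfies \eqref{eqjump}. In
particular, $Y$ and $K$ are continuous if $t\mapsto D_t$ is continuous.
\end{theorem}
\begin{proof}
\emph{Step 1. The generator is a process $g\in\PP^2$.} Put
$F_t=\int_0^tg_s\,ds$. The terminal value $\xi+F_T$ and the sets
$D_t+F_t$ satisfy (H1) and (H4$'$), with $A+F$ in place of $A$. By
Propositions \ref{prop3.1} and \ref{prop3.2}, the RBSDE with these data
and zero generator has a solution $(\hat Y,Z,K)$. Then $(\hat Y-F,Z,K)$
is a solution for the data $\xi,g,\DD$, and it satisfies
\eqref{eqjump}.

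\emph{Step 2. The general case.} Let $(Y,Z,K)$ and $(Y',Z',K')$ be any
solutions with generators $g,g'\in\PP^2$. For $0\le a<b\le T$, the
choice $X=Y+(Y'-Y)\ind_{[a,b)}$ in \eqref{eqmin} gives
$\int_a^b\langle Y_{s-}-Y'_{s-},dK_s\rangle\le0$. Letting $a,b$ run
over the rationals and $T$, we see that
$\langle Y_{s-}-Y'_{s-},dK_s\rangle\le0$. The same holds with the two
solutions interchanged, so Lemma \ref{lem2.5} applies to them.

For $g=g'$ the lemma shows that the solution $(Y^g,Z^g,K^g)$ found in
Step 1 is unique. For arbitrary $g,g'$ it shows that
$\Phi(g)=f(\cdot,Y^g,Z^g)$, which maps $\PP^2$ into itself by (H2) and
(H3), is a contraction for $\|\cdot\|_\beta$. A triple in $\EE$ solves
the RBSDE \eqref{eq1.1} if and only if it equals $(Y^g,Z^g,K^g)$ for a
fixed point $g$ of $\Phi$. Existence and uniqueness therefore follow
from Banach's theorem. If $D_{t-}=D_t$, then \eqref{eqjump} gives
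$\Delta K_t=-\Delta Y_t=0$.
\end{proof}

\section{Convergence of the modified penalization method}\label{sec4}

Proposition \ref{prop3.2} does not depend on how the outer solutions
were produced. We now apply it to the scheme introduced in \cite{KRS}.

For each $n$, let $J_n$ be the random set consisting of $T$ and of
stopping times $0<\sigma_{n,1}\le\dots\le\sigma_{n,k_n}\le T$, where
$k_n\in\N$. Let $(Y^n,Z^n,K^n)\in\EE$ satisfy \eqref{eq1.1} with
\begin{equation}\label{eqpen}
K^n_t=n\int_0^t(\Pi_{D_s}(Y^n_s)-Y^n_s)\,ds
+\sum_{s\in J_n,\,s\le t}(\Pi_{D_{s-}}(Y^n_s)-Y^n_s).
\end{equation}
By \cite{PP}, a BSDE without reflection whose terminal value is in
$L^2$ and whose generator satisfies (H2) and (H3) has a unique solution
in $\SSS^2\times\PP^2$. Since $|\Pi_{D_s}(0)|\le A^*$, the triple
$(Y^n,Z^n,K^n)$ is obtained by applying this result backwards between
consecutive points of $J_n$, with $Y^n_{s-}=\Pi_{D_{s-}}(Y^n_s)$ for
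$s\in J_n$. We require only that the jumps of $\DD$ missed by $J_n$
become small:
\begin{equation}\label{eqjn}
j_n:=\sup_{t\in(0,T]\setminus J_n}\kappa(D_t,D_{t-})\to0
\quad\mbox{in probability}.
\end{equation}

\begin{remark}
In \cite{KRS} the $\sigma_{n,i}$ are the successive times at which
$\rho(D_t\cap B(0,n),D_{t-}\cap B(0,n))>1/n$, and
$P(\sigma_{n,k_n}<T)\to0$. This choice satisfies \eqref{eqjn}. Indeed,
suppose that $\sigma_{n,k_n}=T$, $n\ge2A^*$ and $t\notin J_n$. If
$|x|\le n/4$, then $|\delta_t(x)-\delta_{t-}(x)|\le1/n$ by
\eqref{eqtrunc} and its analogue for $D_{t-}$. If $|x|>n/4$, then
$|\delta_t(x)-\delta_{t-}(x)|\le|x|+A^*\le3|x|$. Hence $j_n\le12/n$
with probability tending to $1$.
\end{remark}

\begin{theorem}\label{thm4.2}
Under the assumptions of Theorem \ref{thm3.3} and \eqref{eqjn}, the
triples $(Y^n,Z^n,K^n)$ converge in $\SSS^2\times\PP^2\times\SSS^2$ to
the solution $(Y,Z,K)$ of the RBSDE \eqref{eq1.1}.
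\end{theorem}
\begin{proof}
\emph{Step 1. The case $f=0$.} We have $Y^n_s=Y^n_{s-}$ and
$D_s=D_{s-}$ for all but countably many $s$. So \eqref{eqproj} shows
that both parts of \eqref{eqpen} satisfy \eqref{eqN}, that is, the
triples are outer solutions. By Proposition \ref{prop3.2} it remains to
prove \eqref{eqclose}.

Fix $t<T$ and let $\sigma$ be the first point of $J_n$ in $(t,T]$. Put
$Q_s=\Pi_{D_s}(Y^n_s)$ for $t\le s<\sigma$ and
$Q_s=Y^n_{\sigma-}\in D_{\sigma-}$ for $s\ge\sigma$. Then
$|Q_s|\le A^*+(Y^n-A)^*\le\Gamma$, so $\delta_t(Q_s)\le2\Gamma$. As in
the one-dimensional argument of \cite{EKPPQ}, It\^o's formula for
$e^{-n(s-t)}Y^n_s$ on $[t,\sigma)$ represents $Y^n_t$ as an average:
\[
Y^n_t=E\Big(\int_t^\infty ne^{-n(s-t)}Q_s\,ds\,\Big|\,\FF_t\Big).
\]
Let $w_n$ be the supremum of $\kappa(D_u,D_v)$ over $0\le u<v\le T$
such that $v-u<n^{-1/2}$ and $(u,v]\cap J_n=\emptyset$. By
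\eqref{eqkappa}, $\delta_t(Q_s)\le(1+\Gamma^2)w_n$ for
$t\le s<t+n^{-1/2}$. Hence \eqref{eqJ} and the convexity of $\delta_t$
give
\[
\delta_t(Y^n_t)\le E(\theta_n|\FF_t),\qquad
\theta_n=\min\{(1+\Gamma^2)w_n,\,2\Gamma\}+2\Gamma e^{-\sqrt n}.
\]
Given $\omega$ and $\varepsilon>0$, split $[0,T)$ into finitely many
intervals $[t_{i-1},t_i)$ on each of which the $\kappa$-oscillation of
$\DD$ is at most $\varepsilon$. For large $n$, an interval $(u,v]$ as
above contains at most one $t_i$, so $w_n\le2\varepsilon+j_n$. Thus
$w_n\to0$ in probability and $E\theta_n\to0$. Now \eqref{eqclose}
follows from Doob's inequality.

\emph{Step 2. The general case.} Put $g=f(\cdot,Y,Z)$ and
$g^n=f(\cdot,Y^n,Z^n)$. Let $(\tilde Y^n,\tilde Z^n,\tilde K^n)$ be the
penalized triple with generator $g$. Translation by
$F=\int_0^\cdot g_s\,ds$ preserves the form of \eqref{eqpen} and
multiplies $j_n$ by at most $2(1+(F^*)^2)$. So Step 1 shows that
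$(\tilde Y^n,\tilde Z^n,\tilde K^n)\to(Y,Z,K)$ in $\EE$. Furthermore,
\[
\langle Y^n_{s-}-\tilde Y^n_{s-},d(K^n-\tilde K^n)_s\rangle\le0.
\]
For the absolutely continuous part this holds because projections are
$1$-Lipschitz, and for the jumps it follows from \eqref{eqproj}. By
Lemma \ref{lem2.5},
\[
\|g^n-g\|_\beta\le2^{-1/2}\|g^n-g\|_\beta
+\|f(\cdot,\tilde Y^n,\tilde Z^n)-g\|_\beta,
\]
and the last term tends to $0$. Hence $g^n\to g$ in $\PP^2$, and the
same lemma gives $Z^n-\tilde Z^n\to0$ in $\PP^2$. Lemma \ref{lem2.3}
with $V=\int_0^\cdot(g^n_s-g_s)\,ds$ and Doob's inequality give
$Y^n-\tilde Y^n\to0$ in $\SSS^2$. Finally, $K^n-\tilde K^n\to0$ in
$\SSS^2$ by \eqref{eq1.1}.
\end{proof}

\end{document}
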